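\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,fullpage}
\def\ZZ{\mathbb{Z}} \def\QQ{\mathbb{Q}} \def\CC{\mathbb{C}}
\def\FF{\mathbb{F}} \def\DD{\mathbb{D}} \def\Aff{\mathbb{A}}
\def\PP{\mathbb{P}} \def\OO{\mathcal{O}} \def\cX{\mathcal{X}}
\def\e{\varepsilon} \def\pp{\mathfrak{p}} \def\oo{\mathfrak{o}}
\def\alg{{\mathrm{alg}}} \def\tran{{\mathrm{tran}}}
\def\til#1{\widetilde{#1}} \def\rs#1{\langle #1\rangle}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\title[Algebraic points of rigid analytic sets]{Algebraic points of rigid
analytic sets: Pila-Wilkie bounds independent of the local field}
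\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a family of rigid analytic sets over a Noetherian adic ring such as
$\ZZ[[t]]$. We show that the transcendental part of a fiber of positive
characteristic has at most $CH^\e$ points of height at most $H$ and degree at
most $k$ over $\FF_q(t)$, with $C$ independent of the fiber and of $q$. This
removes the factor $q^n$ and the dependence on ramification from a theorem of
Binyamini and Kato, and extends it to algebraic points. For $p$-adic fibers of
dimension $d$ we prove the bound $C(H^\e+p^{kd})$, and we remove the second
term assuming Vojta's conjecture.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the dependence on the field in the non-archimedean
Pila-Wilkie theorem. The aim is a bound $CH^\e$ in which one constant serves
for all local fields. We first recall the known uniform bound.

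\subsection{Pila-Wilkie over local fields}
By the theorem of Pila and Wilkie \cite{pw}, the transcendental part of a set
definable in an o-minimal structure has $O(H^\e)$ rational points of height at
most $H$. Binyamini and Kato found a rigid analytic analog valid in every
characteristic.

Let $\OO$ be the ring of integers of a number field, and let $A$ be
topologically of finite type over $\OO[[t]]$. Let $\cX$ be cut out in the
$n$-dimensional unit polydisc by restricted power series over $A$. An adic
homomorphism $\alpha$ from $A$ to the valuation ring of a local field $K$ gives
an analytic set $X_\alpha$ over $K$. Write $q$ for the size of the residue
field. Let $\sigma$ be $[K:\QQ_p]$ in characteristic zero, and the order of
$\alpha(t)$ in positive characteristic.

\begin{thm}[{\cite[Theorems 1.2.3 and 1.2.4]{bk}}]\label{thm:bk}
The transcendental part of $X_\alpha$ contains at most
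$C(\cX,\e,\sigma)\cdot q^n\cdot H^\e$ points of height at most $H$ with
coordinates in $\QQ$, resp.\ $\FF_q(t)$.
\end{thm}

The factor $q^n$ is avoided in \cite[Theorem 1.3.1]{bk}, but only for the part
of $X_\alpha$ in a smaller polydisc, and with a constant that still depends on
$\sigma$.

\subsection{Our main result}\label{sub:main}
A \emph{base} is a Noetherian ring $A$ which is complete and separated for the
$I$-adic topology of a given ideal $I$. Let $A\rs x$, where
$x=(x_1,\dots,x_n)$, be the $I$-adic completion of $A[x]$. A \emph{family}
$\cX$ is given by a base and a finite tuple $F$ in $A\rs x$.

Let $K$ be any field complete for a nontrivial real valuation $v$, with
valuation ring $K^\circ$ and maximal ideal $K^{\circ\circ}$. Put
$\DD^n=(\bar K^\circ)^n$, where $\bar K$ is an algebraic closure. A
\emph{specialization} is a ring homomorphism $\alpha\colon A\to K^\circ$ with
$\alpha(I)\subset K^{\circ\circ}$. It carries $F$ to a tuple $\alpha F$ in the
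Tate algebra $K\rs x$, whose zero set $X_\alpha\subset\DD^n$ is a \emph{fiber}
of $\cX$.

A \emph{block} is an irreducible analytic component, over $K$, of a subset of
$\DD^n$ defined by polynomials over $K$. As in \cite{bk}, $X^\alg$ is the union
of the positive-dimensional blocks contained in $X$, and
$X^\tran=X\setminus X^\alg$.

A \emph{ground field} is a subfield $L\subset K$ with an element $\varpi$, of
one of two types:
\begin{itemize}
\item $L=\kappa(\varpi)$, where $\kappa$ is a subfield on which $v$ is trivial
and $0\ne\varpi\in K^{\circ\circ}$; we put $q=\#\kappa$;
\item $L=\QQ$ and $\varpi=p$, where $K$ has mixed characteristic $(0,p)$; we
put $q=p$.
\end{itemize}
No relation between $\varpi$ and $\alpha(I)$ is required. Let $\hgt$ be the
absolute logarithmic Weil height on $\bar L$. We normalize so that
$v(\varpi)=\hgt(\varpi)=1$, and set $\hgt(x)=\max_i\hgt(x_i)$. For an integer
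$k\ge1$ and a real $h\ge0$ put
$$
\Lambda(k,h)=\{x\in\DD^n\mid [L(x):L]\le k,\ \hgt(x)\le h\}.
$$
When $q$ is finite we write $X^\tran(k,H)=X^\tran\cap\Lambda(k,\log_qH)$. For
$k=1$ this is the set counted in Theorem~\ref{thm:bk}.

One part of our result uses the following case of Vojta's conjecture
\cite[Conjecture 3.4.3]{vojta}, namely that of a rational variety with empty
boundary divisor.
\begin{itemize}
\item[(V)] Let $W$ be a smooth projective variety birational over $\QQ$ to a
projective space, with canonical class $\omega_W$ and an ample class $B$. For
each $\eta>0$ we have $h_{\omega_W}\le\eta h_B+O(1)$ on the rational points of
some dense Zariski open subset.
\end{itemize}

\begin{thm}\label{thm:main}
Let $\cX$ be a family, $k\ge1$ and $\e>0$. There is a constant
$C=C(\cX,k,\e)$ such that the following hold for every $K$, every nonempty
fiber $X_\alpha$, every ground field $L$ and every $H\ge1$.
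\begin{itemize}
\item[(a)] If $L=\FF_q(\varpi)$, then
$$
\#X_\alpha^\tran(k,H)\le C\cdot H^\e .
$$
\item[(b)] If $L=\QQ$ and $d=\dim X_\alpha$, then
$$
\#X_\alpha^\tran(k,H)\le C\cdot(H^\e+p^{kd}),
$$
and at most $CH^\e$ of these points have any given reduction.
\item[(c)] If $L=\QQ$ and {\rm(V)} holds, then
$\#X_\alpha^\tran(k,H)\le C\cdot H^\e$.
\end{itemize}
\end{thm}

So $\sigma$ disappears in all cases, and $K$ need not be locally compact. In
positive characteristic $q^n$ disappears too. For rational points in
characteristic zero, the factor $q^n$ becomes a summand $p^d$.

\begin{rem}
Part (c) is conditional, and we have no proof of it that avoids (V). By (b),
the hypothesis is needed only for $H<p^{kd/\e}$. A preprint \cite{oai} whose
title announces Vojta's conjecture is cited in \cite{gcd}. We have not seen it
and do not rely on it. If it establishes (V), then the bound $CH^\e$ holds over
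all non-archimedean local fields. Every statement below that does not mention
(V) is unconditional.
\end{rem}

\subsection{Small polydiscs and bounded heights}
For an analytic set $X\subset\DD^n$ and any $S\subset\DD^n$, let $N(X,S)$ be
the least number of subsets of $X$ needed to cover $X\cap S$, each of them a
single point or a positive-dimensional block. Clearly
$\#(X^\tran\cap S)\le N(X,S)$. We prove Theorem~\ref{thm:main} for this larger
quantity, by combining two results in which $\kappa$ may be infinite.

\begin{thm}\label{thm:local}
There is a constant $C(\cX,k,\e)$ such that for all fibers and ground fields,
all $h\ge0$ and all $a\in\DD^n$,
$$
N\bigl(X_\alpha,\{x\in\Lambda(k,h)\mid v(x-a)>\e h\}\bigr)\le C(\cX,k,\e).
$$
\end{thm}

\begin{thm}\label{thm:bounded}
There is a constant $C(\cX,k,h)$ such that
$$
N(X_\alpha,\Lambda(k,h))\le C(\cX,k,h)
$$
for all fibers and all ground fields $\kappa(\varpi)$. Under {\rm(V)}, the same
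holds for the ground field $\QQ$ and all $p$.
\end{thm}

For example, the number of $\FF_q(t)$-points of degree at most $h$ in $t$ on
the transcendental part is bounded independently of $q$. Once $\log_qH$ is
unbounded, however slowly it grows, the estimate $H^\e$ cannot be improved.

\begin{prop}\label{prop:sharp}
Let $K_i$ be a sequence of fields, each of the form $\QQ_{q_i}$ or
$\FF_{q_i}((\varpi))$. Let $h_i\to\infty$, $H_i=q_i^{h_i}$ and $0<\e_i\to0$.
There is $f\in\ZZ[[t]]\rs x$ in one variable whose graph $X_i$ over $K_i$, under
$t\mapsto\varpi$, satisfies $\#X_i^\tran(1,H_i)\ge H_i^{\e_i}$ for infinitely
many $i$.
\end{prop}

\subsection{Comparison with earlier work}
Cluckers, Comte and Loeser \cite{ccl} proved the counting theorem for
subanalytic sets over a fixed $\QQ_p$. Cluckers, Forey and Loeser \cite{cfl}
made it uniform over local fields of large residue characteristic, at the cost
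of a power of $q$. Vermeulen \cite{ver} treated definable curves over general
Hensel minimal fields of mixed characteristic, at the cost of a power of $p$.
These papers allow sets that are not analytic, which we do not consider.
Theorem~\ref{thm:bk} has since been applied to Drinfeld modules \cite{bns}.

The closest antecedent of Theorem~\ref{thm:bounded} is the theorem of
Binyamini, Cluckers and Novikov \cite{bcn} that the transcendental part of a
subanalytic set over $\CC((t))$ has finitely many polynomial points of each
degree. From them we take the idea of regarding the coefficients of a point as
new variables. Bounds in the spirit of Theorem~\ref{thm:local} were proved for
curves in equicharacteristic zero in \cite{cnsv}. Proposition~\ref{prop:sharp}
adapts a familiar construction; see \cite{sur} and \cite{bcn}.

Like \cite{bk}, we follow Binyamini and Novikov \cite{bn} in replacing
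parametrizations by Weierstrass division. Our uniformity comes from a
Noetherian finiteness argument going back to Denef and van den Dries \cite{dd},
with topologically nilpotent parameters as in Lipshitz \cite{lip}. Counting by
blocks, and passing from an algebraic point to its minimal polynomials, are
ideas of Pila \cite{pila}. As in Wilkie \cite{wil}, Siegel's lemma takes the
place of the determinants of Bombieri and Pila \cite{bp}. Our use of (V) is
related to Silverman's work on greatest common divisors \cite{sil}. Applying a
diophantine conjecture to tuples of points to gain uniformity is the method of
Caporaso, Harris and Mazur \cite{chm}; Vojta's inequality is also applied to
tuples in \cite[\S26]{manin}.

The factor $q^n$ in \cite{bk} comes from treating the residue polydiscs one at
a time. It is harmless when $\log_qH$ is large. Our point is that when
$\log_qH$ is bounded, all the residue polydiscs can be treated together.

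\subsection{Organization of this paper}
Section~\ref{sec:rigid} contains preliminaries on blocks and on collections of
power series. Section~\ref{sec:norm} proves uniform forms of generic freeness
and Noether normalization. Section~\ref{sec:interp} shows that three kinds of
points on an analytic hypersurface lie on an algebraic hypersurface of bounded
degree. Section~\ref{sec:count} deduces the counting theorems.

\subsection{Conventions}
\begin{itemize}
\item $V(f)\subset\DD^n$ is the zero set of a tuple $f$ in $K\rs x$.
Irreducibility, dimension and Zariski closure are taken over $K$. We use the
basic theory of affinoid algebras \cite{bosch} freely.
\item A tilde denotes reduction modulo the maximal ideal of $\bar K^\circ$. For
a vector, $v(x)=\min_iv(x_i)$.
\item A hypersurface of degree at most $D$ is the zero set of a nonzero
polynomial over $K$ of degree at most $D$.
\end{itemize}

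\section{Rigid geometry}\label{sec:rigid}

\subsection{Blocks}
If $W\subset\Aff^n_K$ is an irreducible variety, then $W\cap\DD^n$ is empty or
of pure dimension $\dim W$, because the algebraic and analytic local rings have
the same completions. Hence an irreducible analytic set is a block if and only
if it has the same dimension as its Zariski closure.

\begin{lem}\label{lem:proj}
Let $Z\subset\DD^M\times\DD^n$ be a block. The smallest analytic set
$Z'\subset\DD^n$ containing the projection of $Z$ is a block.
\end{lem}

\begin{proof}
The ideal of $Z'$ is the contraction of the prime ideal of $Z$, so $Z'$ is
irreducible. Let $W$ and $W'$ be the Zariski closures of $Z$ and $Z'$. The
projection $W\to W'$ is dominant, so over a dense open subset of $W'$ its
fibers have dimension $\dim W-\dim W'$. Since $Z$ is Zariski dense in $W$, some
point of $Z$ lies over this open subset. The fiber of $Z\to Z'$ through that
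point has dimension at most $\dim W-\dim W'$.

In an affinoid domain all maximal ideals have the same height. The fiber
dimension inequality \cite[Theorem 15.1]{mat} therefore gives
$$
\dim W=\dim Z\le\dim Z'+\dim W-\dim W'.
$$
Thus $\dim Z'\ge\dim W'$, and equality follows from $Z'\subset W'$.
\end{proof}

\subsection{Bounded collections}
We shall consider collections of objects in which each member comes with its
own field $K$. A number attached to the members is \emph{bounded} if it has a
bound independent of the member.

\begin{dfn}
Fix $n$ and $r$. A collection of tuples $f\in K^\circ\rs x^r$ is \emph{bounded}
if there are a base $A$ and $F\in A\rs x^r$ such that every member equals
$\alpha F$ for some specialization $\alpha$. We call $(A,F)$ a \emph{model}.
\end{dfn}

A finite union of bounded collections is bounded: take the product of the
bases. We may therefore split a collection into finitely many parts, and so
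assume that any bounded nonnegative integer is constant.

A model can be enlarged by finitely many \emph{parameters}. For finite tuples
of variables $y,y'$, the completion of $A[y,y']$ at the ideal $(I,y')$ is a
base. Any specialization of $A$ extends to it, with arbitrary values in
$K^\circ$ for $y$ and arbitrary values in $K^{\circ\circ}$ for $y'$. Indeed
$(I,y')$ is finitely generated, so the resulting map $A[y,y']\to K^\circ$ is
continuous.

\begin{lem}\label{lem:ops}
Let $f=(f_1,\dots,f_r)$ run through a bounded collection.
\begin{itemize}
\item[(a)] The polynomials $\til f_i$ have bounded degree.
\item[(b)] The collection stays bounded if we add variables, substitute a fixed
polynomial map over $\ZZ$, multiply an entry by an arbitrary element of
$K^\circ$, or append an arbitrary polynomial over $K^\circ$ of bounded degree.
\item[(c)] Suppose $f_1\ne0$ for all members. One can choose $c\in K^\times$
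for each member so that $g=f_1/c$ lies in $K^\circ\rs x$, $\til g\ne0$, and the
tuples $(f,g)$ form a bounded collection.
\end{itemize}
\end{lem}

\begin{proof}
Let $(A,F)$ be a model. Part (a) holds because $F$ is polynomial modulo $I$. In
(b), the first two operations can be performed on $F$, and the last two need
only finitely many parameters.

For (c), write $F_1=\sum a_\nu x^\nu$. Let $b_1,\dots,b_s$ be coefficients that
generate the ideal $J$ of all the $a_\nu$. By the Artin-Rees lemma there is $l$
with $J\cap I^{m+l}\subset I^mJ$ for all $m$. Since $a_\nu\to0$, we can write
$a_\nu=\sum_ib_ia_{\nu i}$ with $a_{\nu i}\to0$. Thus $F_1=\sum_ib_iG_i$ with
$G_i\in A\rs x$.

For a member $\alpha F$, let $c$ be one of the $\alpha(b_i)$ of least
valuation. Then $c\ne0$, and $g=f_1/c$ is the specialization of $\sum_iy_iG_i$
at $y_i=\alpha(b_i)/c\in K^\circ$. One coefficient of $g$ equals $1$.
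\end{proof}

\section{Noether normalization in bounded collections}\label{sec:norm}

\subsection{Triangular systems}\label{sub:tri}
Call $g\in K^\circ\rs{x_1,\dots,x_j}$ \emph{regular of degree $e$} if $\til g$
is monic of degree $e\ge0$ in the last variable $x_j$. A \emph{triangular
system of level $w$} is a tuple $P=(P_{w+1},\dots,P_n)$ in which
$P_j\in K^\circ\rs{x_1,\dots,x_j}$ is regular of some degree $e_j$. Its
\emph{rank} is $e=\prod e_j$. The empty system has level $n$ and rank $1$. We
write $z=(x_1,\dots,x_w)$.

By repeated Weierstrass division, $K\rs x/(P)$ is a free $K\rs z$-module. A
basis is given by the $e$ \emph{standard monomials}
$\prod_{j>w}x_j^{\beta_j}$ with $0\le\beta_j<e_j$. Consequently $V(P)$ has at
most $e$ irreducible components, all of dimension $w$. If $w=0$, it has at most
$e$ points.

Suppose that $w\ge1$ and that $g\in K^\circ\rs z$ has nonzero reduction of
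degree less than $E$. The substitution
\begin{equation}\label{eq:change}
x_i\longmapsto x_i+x_w^{E^{w-i}}\quad(i<w),\qquad x_i\longmapsto x_i\quad(i\ge w)
\end{equation}
followed by multiplication by a unit of $K^\circ$ makes $g$ regular of degree
less than $E^w$. This substitution is an automorphism of $\Aff^n_\ZZ$. It
preserves blocks and triangular systems of level $w$.

\subsection{Generic freeness}

\begin{prop}\label{prop:free}
Let $(f,P)$ run through a bounded collection, with $P$ triangular of level $w$,
and put $Y=V(f,P)$. For each member one can choose $g\in K^\circ\rs z$ with
$\til g\ne0$ so that
\begin{itemize}
\item[(a)] the tuples $(f,P,g)$ form a bounded collection;
\item[(b)] every point of $Y\setminus V(g)$ lies on an irreducible component of
$V(P)$ that is contained in $Y$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that the $e_j$ are constant. If one of them is zero, then $Y$ is
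empty and we take $g=1$. Otherwise let $(A,(F,\mathbf P))$ be a model. Setting
the later variables to zero, we may assume that $\mathbf P_j$ involves only
$x_1,\dots,x_j$.

We first arrange that $\mathbf P_j$ is monic of degree $e_j$ in $x_j$ modulo
$I$. Write $\mathbf P_j=U_j+T_j$, where $U_j$ is a polynomial and $T_j$ has
coefficients in $I$. For each member, $\alpha U_j$ has reduction $\til P_j$.
Hence $\alpha U_j=U_j'+U_j''$ with polynomials of bounded degree in
$x_1,\dots,x_j$ over $K^\circ$, where $U_j'$ is monic of degree $e_j$ in $x_j$
and $U_j''$ has coefficients in $K^{\circ\circ}$. Introduce parameters $y$ for
the non-leading coefficients of $U_j'$ and parameters $y'$ for the coefficients
of $U_j''$. The resulting model $U_j'+U_j''+T_j$ has the required form.

Now $\mathbf R=A\rs x/(\mathbf P)$ is $I$-adically separated, being a quotient
of a complete Noetherian ring. The standard monomials $m_1,\dots,m_e$ generate
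$\mathbf R/I\mathbf R$ over $A\rs z$. By \cite[Theorem 8.4]{mat} they generate
$\mathbf R$. Express each product $F_im_a$ as a combination of them, and let
$M$ be the matrix over $A\rs z$ so obtained. For each member the $m_a$ are a
basis of $K\rs x/(P)$. So $\alpha M$ is a presentation matrix of the
$K\rs z$-module $R=K\rs x/(f,P)$.

Let $s$ be the rank of $\alpha M$. Choose a nonzero $s\times s$ minor, taken to
be $1$ if $s=0$, and let $g$ be its normalization from
Lemma~\ref{lem:ops}(c). Since $M$ has finitely many minors, (a) holds.

Over $K\rs z[1/g]$, row and column operations reduce $\alpha M$ to an identity
block bordered by zeros. Thus $R[1/g]$ is free over $K\rs z[1/g]$. Take a point
of $Y\setminus V(g)$ and an irreducible component of $Y$ through it, given by a
minimal prime $\pp$ of $R$. Then $g\notin\pp$, and the minimal prime
$\pp R[1/g]$ consists of zero divisors. By freeness, the finite map
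$K\rs z\to R/\pp$ is injective. The component therefore has dimension $w$, and
so it is a component of $V(P)$.
\end{proof}

\subsection{Noether normalization}

\begin{cor}\label{cor:norm}
Let $f$ run through a bounded collection such that $X=V(f)$ has dimension at
most $d$, where $0\le d\le n$. Let $\til X$ be the set of reductions of points
of $X$. There is a constant $C$ such that for every member:
\begin{itemize}
\item[(a)] if the residue characteristic is $p>0$, then
$\#(\til X\cap\FF_{p^j}^n)\le Cp^{jd}$ for all $j\ge1$;
\item[(b)] for all $D\ge1$, the polynomials over $\til K$ of degree at most $D$
induce a $\til K$-space of functions on $\til X$ of dimension at most $CD^d$.
\end{itemize}
\end{cor}

\begin{proof}
Suppose $X\subset V(P)$, where $P$ is triangular of level $w>d$ and the tuples
$(f,P)$ form a bounded collection. The series $g$ of
Proposition~\ref{prop:free} vanishes on $X$, because $X$ has no component of
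dimension $w$. By Lemma~\ref{lem:ops} and \eqref{eq:change} we may make $g$
regular. Then $(g,P)$ has level $w-1$, and the tuples $(f,g,P)$ form a bounded
collection.

Starting from the empty system, we reach $X\subset V(P)$ with $P$ of level $d$,
after one of finitely many automorphisms of $\Aff^n_\ZZ$. These affect only the
constant in (a) and (b). The $\til P_j$ have degree at most some constant $E$.
A point of $\til X$ is determined by its first $d$ coordinates up to $e$
choices, which proves (a).

For (b), give $x_1,\dots,x_d$ weight $1$, and give $x_j$ weight $E^{j-d}$ for
$j>d$. Division by the $\til P_j$ does not raise weighted degree. So a
polynomial of degree at most $D$ agrees on $\til X$ with a combination of the
standard monomials whose coefficients are polynomials in $x_1,\dots,x_d$ of
degree at most $E^nD$.
\end{proof}

\section{Interpolation of algebraic points}\label{sec:interp}

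\subsection{Thin collections}

\begin{dfn}
A collection of sets $S\subset\DD^w$ is \emph{thin} if the following holds. Let
$\pi\colon\Aff^w\to\Aff^u$, with $u\ge1$, be a polynomial map over $\ZZ$. Let
$g$ run through a bounded collection of series in $u$ variables with
$\til g\ne0$. Then the sets $\pi(S)\cap V(g)$, for $S$ and $g$ over the same
field, lie on hypersurfaces of bounded degree.
\end{dfn}

The image of a thin collection under a fixed polynomial map over $\ZZ$ is thin.

\begin{prop}\label{prop:const}
The sets $\kappa^w$, where $\kappa\subset K$ is a trivially valued subfield,
form a thin collection.
\end{prop}

\begin{proof}
We have $\pi(\kappa^w)\subset\kappa^u$, and $\kappa$ embeds in $\til K$. Choose
a $\kappa$-linear map $\til K\to\kappa$ which is nonzero on some coefficient of
$\til g$, and apply it to all the coefficients. This gives a nonzero polynomial
over $\kappa$, of bounded degree, which vanishes on $\kappa^u\cap V(g)$.
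\end{proof}

\subsection{Interpolation in a small polydisc}
We use two standard height estimates. The product formula gives
\begin{equation}\label{eq:liouville}
v(\xi)\le k\hgt(\xi)\qquad\text{if $\xi\ne0$ and $[L(\xi):L]\le k$.}
\end{equation}
Say that a polynomial has \emph{size} at most $T$ if its coefficients are
elements of $\kappa[\varpi]$ of degree at most $T$, resp.\ integers of absolute
value at most $p^T$. If $Q$ has size at most $T$ and degree at most $D$ in each
of $w$ variables, then
\begin{equation}\label{eq:height}
\hgt(Q(z))\le T+wD(\hgt(z)+1).
\end{equation}
Here the number of monomials is accounted for by $\log_p(D+1)\le D$. In
particular, a fixed polynomial map $\pi$ over $\ZZ$ satisfies
$\hgt(\pi(z))\le C_\pi(\hgt(z)+1)$ for all ground fields.

\begin{prop}\label{prop:disc}
Fix $k\ge1$ and $\lambda>0$. Consider all sets $S\subset\DD^w$ for which there
are a ground field and a real number $\rho\ge k^{-2}$ with
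$$
S\subset\Lambda(k,\lambda\rho),\qquad v(z-a)\ge\rho\quad\text{for all }z,a\in S.
$$
These sets form a thin collection.
\end{prop}

\begin{proof}
A polynomial map over $\ZZ$ preserves the hypotheses, with a larger $\lambda$.
So we may take $\pi$ to be the identity. By \eqref{eq:change} we may also
assume that $g$ is regular of a fixed degree $e\ge1$; if the degree is zero
then $V(g)$ is empty. Replace $S$ by $S\cap V(g)$. Polynomials of bounded
degree form a finite-dimensional space, so it is enough to treat finite
nonempty sets $S$.

Let $j\ge k^2$ be an integer, to be chosen in terms of $w,e,k,\lambda$. Put
$$
D=\lceil j^{1-1/(2w)}\rceil,\qquad m=ej^{w-1},\qquad b=\lceil j\rho\rceil,
\qquad T=\lfloor kmb/D^w\rfloor+1.
$$

\medskip\noindent{\sc Step 1.}
We find $S_0\subset S$ with $\#S_0\le m$ such that any $Q\in K^\circ[z]$ with
$v(Q)\ge j\rho$ on $S_0$ has $v(Q)\ge j\rho$ on $S$.

Fix $a\in S$ and write $z=(z',z_w)$. Let $\phi(z)$ be the vector of monomials
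$z_w^i(z'-a')^\beta$ with $i<e$ and $|\beta|<j$. It has at most $m$ entries.
Weierstrass division gives $Q\equiv\sum_{i<e}Q_i(z')z_w^i$ modulo $g$, with
$Q_i\in K^\circ\rs{z'}$. Expanding the $Q_i$ at $a'$, we obtain a linear form
$\ell_Q$ over $\bar K^\circ$ such that
$$
v\bigl(Q(z)-\ell_Q(\phi(z))\bigr)\ge j\rho\qquad(z\in S).
$$
The vectors $\phi(z)$, for $z\in S$, generate a finitely generated torsion-free
module over the valuation ring $\bar K^\circ$. It is free of rank at most $m$.
By Nakayama's lemma it is generated by at most $m$ of these vectors. The
corresponding points form the required set $S_0$.

\medskip\noindent{\sc Step 2.}
Let $\oo\subset K$ be $\kappa[[\varpi]]$, resp.\ $\ZZ_p$. The coordinates of a
point $z\in S_0$ are integral over $\oo$, so $\oo[z]$ is a free $\oo$-module of
rank at most $k$. Consider the polynomials of degree less than $D$ in each
variable whose coefficients are elements of $\kappa[\varpi]$ of degree less
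than $T$, resp.\ integers in $[0,p^T)$. Evaluate them in
$$
\prod_{z\in S_0}\oo[z]/\varpi^b\oo[z].
$$
In the first case this is a $\kappa$-linear map from a space of dimension
$TD^w$ to one of dimension at most $kmb$. In the second it maps $p^{TD^w}$
polynomials to a group of order at most $p^{kmb}$. Since $TD^w>kmb$, there is a
nonzero $Q$ of size at most $T$, and of degree less than $D$ in each variable,
with $v(Q)\ge j\rho$ on $S_0$. By Step 1 this inequality holds on $S$.

\medskip\noindent{\sc Step 3.}
We have $b\le2j\rho$ and $1\le k^2\rho$, so $T\le(2ke\sqrt j+k^2)\rho$. For
$z\in S$, \eqref{eq:height} gives
$$
k\hgt(Q(z))\le k\bigl(2ke\sqrt j+k^2+wD(\lambda+k^2)\bigr)\rho .
$$
The coefficient of $\rho$ is $o(j)$. Fix $j$ so that it is less than $j$. Then
\eqref{eq:liouville} forces $Q$ to vanish on $S$, and $\deg Q\le wD$ is
bounded.
\end{proof}

\subsection{Interpolation across $p$-adic residue classes}
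This subsection is needed only for the conditional statements. Here $L=\QQ$,
and $H(\cdot)$ is the usual multiplicative height. We write $J_\varphi$ for the
Jacobian determinant of a map $\varphi$.

The first lemma is unconditional. It uses repeated dilatations, as in N\'eron's
smoothening process.

\begin{lem}\label{lem:dilate}
Let $g\ne0$ run through a bounded collection of series in $w$ variables over
fields $K\supset\QQ_p$. For every integer $m\ge0$ there is an integer $B\ge1$
with the following property. If $p>B$, then $V(g)\cap\ZZ_p^w$ is a union of at
most $B$ sets $\Sigma$, for each of which there is
$\varphi\in p^{-B}\ZZ[z]^w$ of degree at most $B$ with
\begin{equation}\label{eq:dilate}
\varphi(z)\in\ZZ_p^w,\qquad v(J_\varphi(z))=-m\qquad(z\in\Sigma).
\end{equation}
\end{lem}

\begin{proof}
For $m=0$ take the identity. Suppose that $\Sigma$ and $\varphi$ are given for
$m$, and consider
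$$
X'=\{(z,u)\in\DD^{2w}\mid g(z)=0,\ p^Bu=p^B\varphi(z)\}.
$$
Its equations form a bounded collection by Lemma~\ref{lem:ops}(b). It is
isomorphic to a Weierstrass subdomain of $V(g)$, so $\dim X'\le w-1$. The
polynomials in $u$ of degree at most $D$ form a space of dimension at least
$D^w/w!$. By Corollary~\ref{cor:norm}(b), some nonzero polynomial in
$\til K[u]$ of bounded degree vanishes on the reduction of $X'$. Apply a
suitable $\FF_p$-linear map $\til K\to\FF_p$ to its coefficients. We obtain a
nonzero $G\in\FF_p[u]$ of bounded degree that vanishes on the reduction of
$\varphi(\Sigma)$.

Assume $p>\deg G$. Let $z\in\Sigma$, and let $\mu\ge1$ be the multiplicity of
$G$ at the reduction $\til u$ of $\varphi(z)$. Since $\mu<p$, there are a
partial derivative $G'$ of $G$ of order $\mu-1$ and an index $i$ with
$G'(\til u)=0$ and $\partial_iG'(\til u)\ne0$. Partition $\Sigma$ according to
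the boundedly many choices of $(G',i)$.

On each part, lift $G'$ to a polynomial of the same degree in $\ZZ[u]$, and
replace $\varphi_i$ by $G'(\varphi)/p$. The values remain in $\ZZ_p^w$. The
Jacobian is multiplied by $(\partial_iG')(\varphi)/p$, which has valuation
$-1$. Degrees and powers of $p$ in denominators remain bounded. Enlarging $B$
gives the statement for $m+1$.
\end{proof}

\begin{lem}\label{lem:jac}
Assume {\rm(V)}. Let $\Psi\in\QQ(y_1,\dots,y_s)^s$ with $J_\Psi\ne0$. There are
a nonzero $\Theta\in\ZZ[y]$ and a constant $c_0$ such that $\Psi$ is regular
where $\Theta\ne0$, and
$$
\log|J_\Psi(y)|_p\le3\sum_i\log H(y_i)+c_0
$$
for every prime $p$ and every $y\in\QQ^s$ with $\Theta(y)\ne0$ and
$y,\Psi(y)\in\ZZ_p^s$.
\end{lem}

\begin{proof}
By resolution of singularities there are a smooth projective variety $W$ over
$\QQ$ and a birational morphism $\phi\colon W\to(\PP^1)^s$ such that
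$\psi=\Psi\circ\phi$ is a morphism to $(\PP^1)^s$. It is generically finite,
since $J_\Psi\ne0$. Let $R_\phi$ and $R_\psi$ be the ramification divisors,
which are effective. Let $\Delta$ be the sum of the $s$ divisors at infinity in
$(\PP^1)^s$. The form $dy_1\wedge\dots\wedge dy_s$ has divisor $-2\Delta$.
Pulling it back in both ways gives
$$
\omega_W\sim R_\phi-2\phi^*\Delta,\qquad
\dv(J_\Psi)=R_\psi-R_\phi-2\psi^*\Delta+2\phi^*\Delta .
$$

We pass to local heights \cite[Chapter 10]{lang}. We work on a dense open set
on which $\phi$ is an isomorphism and which avoids these divisors. The error
terms are bounded at each place and vanish at almost all places. Since $y$ and
$\Psi(y)$ are $p$-integral, $\phi^*\Delta$ and $\psi^*\Delta$ contribute
nothing at $p$. Local heights of effective divisors are nonnegative up to the
same kind of error. Hence, uniformly in $p$,
$$
\log|J_\Psi(y)|_p\le\lambda_{R_\phi,p}(y)+O(1)\le h_{R_\phi}(y)+O(1)
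=h_{\omega_W}(y)+2\sum_i\log H(y_i)+O(1).
$$
An ample height on $W$ is $O(1+\sum\log H(y_i))$ on a dense open set. So (V),
with $\eta$ small, gives $h_{\omega_W}(y)\le\sum\log H(y_i)+O(1)$ on a dense
open set. Choose $\Theta$ to vanish outside the intersection of all the open
sets used.
\end{proof}

\begin{prop}\label{prop:vojta}
Assume {\rm(V)} and fix $h$. The sets $\Lambda(1,h)\subset\DD^w$, for $L=\QQ$
and all $p$, form a thin collection.
\end{prop}

\begin{proof}
After enlarging $h$ we may take $\pi$ to be the identity. For bounded $p$ the
sets have bounded cardinality, so we may assume that $p$ is large. Apply
Lemma~\ref{lem:dilate} with a fixed integer $m\ge3wh+1$. It suffices to put each
set $S=\Sigma\cap\Lambda(1,h)$ on a hypersurface of bounded degree.

Let $\Phi(c,z)$ be the general polynomial map $\Aff^w\to\Aff^w$ of degree at
most $B$, with coefficients $c=(c_1,\dots,c_M)$. Then
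$\varphi=p^{-B}\Phi(\gamma,\cdot)$ for some $\gamma\in\ZZ^M$. Put $b=wB+1$. The
conditions \eqref{eq:dilate} depend only on $\gamma$ modulo $p^b$. Fix an
integer $l>3(M(b+1)+1)$, and apply Lemma~\ref{lem:jac} to
$$
\Psi(c,t,z^{(1)},\dots,z^{(l)})=
\bigl(c,\,t,\,t^{-B}\Phi(c,z^{(1)}),\dots,t^{-B}\Phi(c,z^{(l)})\bigr).
$$
Its Jacobian is the product of the Jacobians of $t^{-B}\Phi(c,\cdot)$ at the
$z^{(i)}$, and is not identically zero. The resulting $\Theta$ and $c_0$ are
independent of $p$, $g$ and $\Sigma$.

For large $p$, the polynomial $\Theta|_{t=p}$ is nonzero and of degree less
than $p$. The representatives of $\gamma$ modulo $p^b$ in $[0,p^{b+1})^M$ form
a grid with $p$ values in each coordinate. We can therefore choose $\gamma$ in
this grid so that $\Theta_0=\Theta(\gamma,p,\cdot)$ is a nonzero polynomial.

Suppose that $\Theta_0$ does not vanish at some point of $S^l$. By
\eqref{eq:dilate} and Lemma~\ref{lem:jac},
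$$
ml\le3\bigl(M(b+1)+1+lwh\bigr)+c_0/\log p .
$$
Hence $l\le3(M(b+1)+1)+c_0/\log p$, which is false for large $p$. So $\Theta_0$
vanishes on $S^l$.

It follows that $S$ lies on a hypersurface of degree at most $\deg\Theta$.
Otherwise we could substitute points of $S$ for $z^{(1)},\dots,z^{(l)}$ in
turn, keeping the polynomial nonzero at each step.
\end{proof}

\section{Proof of the counting theorems}\label{sec:count}

\subsection{The general counting theorem}

\begin{thm}\label{thm:general}
Let $(f,P)$ run through a bounded collection, where $P$ is a triangular system
of level $w$ consisting of polynomials. Let $S\subset\DD^w$ run through a thin
collection. Then
$$
N\bigl(V(f,P),\,S\times\DD^{n-w}\bigr)
$$
is bounded, for $(f,P)$ and $S$ over the same field.
\end{thm}

\begin{proof}
The rank $e$ of $P$ is bounded by Lemma~\ref{lem:ops}(a). We use induction on
$w$. If $w=0$, then $V(P)$ has at most $e$ points.

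Let $w\ge1$, and take $g$ from Proposition~\ref{prop:free}. The points of
$V(f,P)\setminus V(g)$ lie on at most $e$ components of $V(P)$ contained in
$V(f,P)$. As $P$ is polynomial, these are blocks of dimension $w$.

By thinness, $S\cap V(g)$ lies in the zero set of a nonzero $Q\in K[z]$ of
bounded degree. After scaling $Q$ and applying \eqref{eq:change}, we may assume
that $Q$ is regular. Then $(Q,P)$ is a polynomial triangular system of level
$w-1$, and the tuples $(f,Q,P)$ form a bounded collection. The projections $S'$
of the sets $S$ to the first $w-1$ coordinates form a thin collection. The
points not yet covered lie in
$$
V(f,Q,P)\cap(S'\times\DD^{n-w+1}),
$$
and the induction hypothesis applies to them.
\end{proof}

\subsection{Proofs of the statements from the introduction}
Below, $f=\alpha F$ runs through the bounded collection that defines the fibers
of $\cX$.

\subsubsection{Proof of Theorem~{\rm\ref{thm:local}}}
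The difference of two points of $\Lambda(k,h)$ is defined over an extension of
$L$ of degree at most $k^2$. Hence
\begin{equation}\label{eq:gap}
v(x-x')>0\ \Longrightarrow\ v(x-x')\ge k^{-2}\qquad(x,x'\in\Lambda(k,h)).
\end{equation}
The sets in the theorem therefore satisfy the hypotheses of
Proposition~\ref{prop:disc}, with $\lambda=1/\e$ and $\rho=\max(\e h,k^{-2})$.
Apply Theorem~\ref{thm:general} with $w=n$ and $P$ empty. \qed

\subsubsection{Proof of Theorem~{\rm\ref{thm:bounded}}}
Let $x\in\Lambda(k,h)$. Each coordinate $x_i$ has a primitive minimal
polynomial over $\kappa[\varpi]$, resp.\ $\ZZ$, of degree at most $k$. Its
coefficients have degree at most $kh$ in $\varpi$, resp.\ absolute value at
most $(2p^h)^k$. Its reduction is nonzero and has the root $\til x_i$, so it
has degree $e_i$ with $1\le e_i\le k$.

In the first case divide the polynomial by the leading coefficient of its
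reduction, an element of $\kappa^\times$. In the second divide it by its
coefficient of degree $e_i$, a $p$-adic unit. With $b=\lceil kh\rceil+1$, the
result can be written as
$$
P_i(c,x_i)=x_i^{e_i}+\sum_{j<e_i}c_{ij0}\,x_i^j
+\sum_{l=1}^{b}\sum_{j=0}^kc_{ijl}\,\varpi^lx_i^j .
$$
Here the vector $c=(c_{ijl})$ belongs to the set $S\subset\DD^M$ given by
$S=\kappa^M$, resp.\ $S=\Lambda(1,k(h+1))$. These sets form a thin collection
by Proposition~\ref{prop:const}, resp.\ Proposition~\ref{prop:vojta}.

Fix one of the $k^n$ choices of $(e_1,\dots,e_n)$, and regard both $c$ and $x$
as variables. Then $P=(P_1,\dots,P_n)$ is a polynomial triangular system of
level $M$ on $\DD^{M+n}$. The tuples $(f,P)$ form a bounded collection by
Lemma~\ref{lem:ops}(b). By Theorem~\ref{thm:general}, the points
$(c,x)\in V(f,P)$ with $c\in S$ are covered by boundedly many points and blocks
contained in $V(f,P)\subset\DD^M\times X_\alpha$.

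Project to $\DD^n$ and use Lemma~\ref{lem:proj}. We find that
$X_\alpha\cap\Lambda(k,h)$ is covered by boundedly many points and blocks
contained in $X_\alpha$. A block of dimension zero is the set of conjugates of
a point over $K$. If it meets $\Lambda(k,h)$, it has at most $k$ points. \qed

\subsubsection{Proof of Theorem~{\rm\ref{thm:main}}}
Put $h=\log_qH$ and $h_0=2kn/\e$. We bound $N(X_\alpha,\Lambda(k,h))$.

Suppose first that $h\ge h_0$. Put $\eta=\e/(2k^2n)$ and
$s=\lfloor k\eta h\rfloor+1$. Let $\oo$ be $\FF_q[[\varpi]]$, resp.\ $\ZZ_p$.
Choose $q^{ks}$ monic representatives for the monic polynomials of degree $k$
over $\oo$ modulo $\varpi^s$. Any $\xi\in\bar K^\circ$ of degree at most $k$
over $L$ is a root of a monic polynomial of degree $k$ over $\oo$. So
$v(U(\xi))\ge s$ for one of the representatives $U$, and
$v(\xi-a)\ge s/k>\eta h$ for some root $a$ of $U$.

Thus $\Lambda(k,h)$ is covered by polydiscs of the form $\{v(x-a)>\eta h\}$,
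whose number is at most
$$
(kq^{ks})^n\le k^nq^{kn}H^{\e/2}\le k^nH^\e .
$$
Theorem~\ref{thm:local} gives the bound $CH^\e$ for both types of ground field,
without (V).

Suppose now that $h<h_0$, so that $\Lambda(k,h)\subset\Lambda(k,h_0)$. Parts
(a) and (c) follow from Theorem~\ref{thm:bounded}. For (b), apply
Theorem~\ref{thm:local} at height $h_0$, with $1/(2k^2h_0)$ in place of $\e$.
By \eqref{eq:gap}, the points of $\Lambda(k,h_0)$ with a given reduction lie in
one of the polydiscs of that theorem. They therefore contribute a bounded
amount. Each reduction lies in $\FF_{p^j}^n$ for some $j\le k$. By
Corollary~\ref{cor:norm}(a), applied to the fibers of each dimension $d$, at
most $Cp^{kd}$ such reductions occur on $X_\alpha$. \qed

\subsubsection{Proof of Proposition~{\rm\ref{prop:sharp}}}
Let $S_i\subset K_i$ be the set of integers in $[0,H_i^{\e_i}]$, resp.\ of
polynomials in $\FF_{q_i}[\varpi]$ of degree at most $\e_ih_i$. Then
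$\#S_i\ge H_i^{\e_i}$. Choose $\Pi_i\in\ZZ[t][x]$, monic in $x$, whose
specialization to $K_i$ is $\prod_{a\in S_i}(x-a)$. In characteristic $p$ this
is possible because Galois invariance puts the product in $\FF_p[\varpi][x]$.

Start with $f_0=1$ and $i_0=n_0=0$. Given $f_{j-1}\in\ZZ[t,x]$,
\eqref{eq:height} shows that the points $(a,f_{j-1}(a))$ with $a\in S_i$ have
height $\hgt=O(1+\e_ih_i)=o(h_i)$. Choose $i_j>i_{j-1}$ so that they lie in
$\Lambda(1,h_i)$ for $i=i_j$. Put
$$
f_j=f_{j-1}+t^jx^{n_j}\Pi_{i_1}\cdots\Pi_{i_j},\qquad
n_j>\max\bigl(n_{j-1},\,j(1+\deg_xf_{j-1})\bigr).
$$
The limit $f$ lies in $\ZZ[[t]]\rs x$ and agrees with $f_{j-1}$ on $S_{i_j}$.
So $X_{i_j}$ has the required number of points.

It remains to see that each $X_i^\alg$ is empty. The graph $X_i$ is irreducible
of dimension one, so otherwise $Q(x,f)=0$ for some nonzero polynomial $Q$ over
$K_i$. For $j\ge\deg Q$, the polynomial $Q(x,f_{j-1})$ is divisible by
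$x^{n_j}$ and has degree less than $n_j$. Hence it is zero. The specializations
of the $f_j$ have strictly increasing degrees. So $Q(x,\cdot)$ has infinitely
many roots in $K_i[x]$, a contradiction. \qed

\begin{thebibliography}{99}
\small
\bibitem{bcn} G. Binyamini, R. Cluckers and D. Novikov, \emph{Point counting
and Wilkie's conjecture for non-archimedean Pfaffian and Noetherian functions},
arXiv:2009.05480.
\bibitem{bk} G. Binyamini and F. Kato, \emph{Rational points of rigid analytic
sets: a Pila-Wilkie type theorem}, arXiv:2203.10530.
\bibitem{bn} G. Binyamini and D. Novikov, \emph{The Pila-Wilkie theorem for
subanalytic families: a complex analytic approach}, Compos. Math. 153 (2017).
\bibitem{bns} G. Binyamini, D. Novikov and F. M. Saettone, \emph{The
Pila-Zannier strategy for Drinfeld modules and Drinfeld modular curves},
arXiv:2607.19952.
\bibitem{bp} E. Bombieri and J. Pila, \emph{The number of integral points on
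arcs and ovals}, Duke Math. J. 59 (1989).
\bibitem{bosch} S. Bosch, \emph{Lectures on formal and rigid geometry}, Lecture
Notes in Math. 2105, Springer, 2014.
\bibitem{cnsv} V. Cantoral-Farf\'an, K. H. Nguyen, M. Stout and F. Vermeulen,
\emph{A Pila-Wilkie theorem for Hensel minimal curves}, arXiv:2107.03643.
\bibitem{chm} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity of rational
points}, J. Amer. Math. Soc. 10 (1997).
\bibitem{ccl} R. Cluckers, G. Comte and F. Loeser, \emph{Non-archimedean
Yomdin-Gromov parametrizations and points of bounded height}, arXiv:1404.1952.
\bibitem{cfl} R. Cluckers, A. Forey and F. Loeser, \emph{Uniform Yomdin-Gromov
parametrizations and points of bounded height in valued fields},
arXiv:1902.06589.
\bibitem{dd} J. Denef and L. van den Dries, \emph{$p$-adic and real subanalytic
sets}, Ann. of Math. 128 (1988).
\bibitem{lang} S. Lang, \emph{Fundamentals of Diophantine geometry}, Springer,
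1983.
\bibitem{lip} L. Lipshitz, \emph{Rigid subanalytic sets}, Amer. J. Math. 115
(1993).
\bibitem{mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge Univ.
Press, 1986.
\bibitem{oai} OpenAI, \emph{Vojta's conjecture and strong Bombieri-Lang},
preprint, December 11, 2026, as cited in \cite{gcd}.
\bibitem{pila} J. Pila, \emph{On the algebraic points of a definable set},
Selecta Math. 15 (2009).
\bibitem{pw} J. Pila and A. J. Wilkie, \emph{The rational points of a definable
set}, Duke Math. J. 133 (2006).
\bibitem{sil} J. H. Silverman, \emph{Generalized greatest common divisors,
divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. 145
(2005).
\bibitem{sur} A. Surroca, \emph{Valeurs alg\'ebriques de fonctions
transcendantes}, arXiv:math/0606207.
\bibitem{ver} F. Vermeulen, \emph{Counting rational points on transcendental
curves in valued fields}, arXiv:2506.19411.
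\bibitem{vojta} P. Vojta, \emph{Diophantine approximations and value
distribution theory}, Lecture Notes in Math. 1239, Springer, 1987.
\bibitem{wil} A. J. Wilkie, \emph{Rational points on definable sets}, in
O-minimality and Diophantine geometry, London Math. Soc. Lecture Note Ser. 421,
2015.
\bibitem{gcd} \emph{A classical proof of Vojta's conjecture for blowups of
abelian surfaces and Silverman's GCD conjecture for elliptic divisibility
sequences}, arXiv:2612.27652.
\bibitem{manin} \emph{Manin's conjecture for equivariant compactifications of
algebraic groups and homogeneous spaces}, arXiv:2612.37749.
\end{thebibliography}
\end{document}
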